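\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\inner}[1]{\langle#1\rangle}
\newcommand{\dBL}{\delta_{\mathrm{BL}}}
\newcommand{\OBL}{\mathcal{O}_{\mathrm{BL}}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\divv}{div}

\title[Elementary stability for the Brascamp--Lieb inequality]
{An elementary proof of uniform stability for the Brascamp--Lieb variance inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
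Machado and Ramos proved that the square root of the deficit in the Brascamp--Lieb variance inequality controls the $L^1$-distance to the optimizers, with a constant that does not depend on the convex potential. Their argument rests on sharp stability for the Pr\'ekopa--Leindler inequality. We give a short proof that uses no stability theorem: we solve one linear Neumann problem and integrate by parts. The constant is explicit, and no non-degeneracy assumption on the moment measure is needed.

\medskip
\noindent\textbf{Keywords.} Brascamp--Lieb inequality, stability, log-concave measures, $L^2$ method

\smallskip
\noindent\textbf{2020 Mathematics Subject Classification.} 26D10, 39B82, 52A40
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Stability estimates for functional inequalities often explain why solutions of a variational problem depend continuously on its data. A recent instance is the work of Machado and Ramos~\cite{MR25}, who control the potentials in the moment measure problem through a quantitative form of the Brascamp--Lieb variance inequality~\cite{BL76}. The potential is the unknown in that problem, so it matters that their constant depends on the dimension alone. The purpose of this note is to obtain this uniform estimate by a direct computation.

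\subsection{Uniform stability of the variance inequality}
Let $\varphi:\R^d\to\R\cup\{+\infty\}$ be convex with $0<\int e^{-\varphi}<+\infty$. The probability measure $\varrho_\varphi\propto e^{-\varphi}$ is concentrated on the interior $\Omega$ of $\{\varphi<+\infty\}$. For $f\in L^2(\varrho_\varphi)$ locally Lipschitz in $\Omega$, the Brascamp--Lieb inequality says that
\[
 \dBL(f):=\int\inner{(D^2\varphi)^{-1}\nabla f,\nabla f}\dd\varrho_\varphi-\Var_{\varrho_\varphi}(f)\ge0.
\]
As in~\cite{MR25}, $D^2\varphi$ is the Alexandrov Hessian, and it may be singular. For a symmetric matrix $H\ge0$ we use the usual convention
\begin{equation}\label{eq.dual}
 \inner{H^{-1}v,v}:=\sup_{\xi\in\R^d}\bigl\{2v\cdot\xi-\inner{H\xi,\xi}\bigr\}
 =\lim_{s\downarrow0}\inner{(H+sI)^{-1}v,v}\in[0,+\infty].
\end{equation}
Stability is measured by the distance to the space
\[
 \OBL:=\{a\cdot\nabla\varphi+b:\ a\in\R^d,\ b\in\R\}.
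\]

\begin{theorem}\label{thm.main}
For every $\varphi$ and $f$ as above there is $a\in\R^d$ such that
\begin{equation}\label{eq.main}
 \norm{f-\mathbb{E}_{\varrho_\varphi}f-a\cdot\nabla\varphi}_{L^1(\varrho_\varphi)}
 \le C_d\,\dBL(f)^{1/2},\qquad C_d:=8\,d^{3/2}\,2^{d/2}.
\end{equation}
In particular, $\dist_{L^1(\varrho_\varphi)}(f,\OBL)\le C_d\,\dBL(f)^{1/2}$. In every dimension, and whatever the constant, this last estimate fails if $1/2$ is replaced by a larger exponent.
\end{theorem}

This contains the main result of Machado and Ramos~\cite[Theorem~1.1]{MR25}. There the constant is not specified, and it is also assumed that the moment measure $(\nabla\varphi)_\sharp\varrho_\varphi$ is not concentrated on a hyperplane through the origin.

The proof in~\cite{MR25} linearizes, in the manner of Bobkov and Ledoux~\cite{BL00}, the sharp Pr\'ekopa--Leindler stability theorem of Figalli, van Hintum and Tiba~\cite{FHT25}. Machado and Ramos have since found a simpler proof of that theorem~\cite{MR26}, which transports heights, applies sharp Brunn--Minkowski stability to pieces of epigraphs, and glues the resulting translations. This gives the simplest earlier route to the uniform estimate that we know of, and it still passes through two nonlinear stability theorems. The argument below uses neither of them, nor the inequalities they refine. Apart from calculus and measure theory, it needs only the two textbook facts stated in Section~\ref{sec.facts}.

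\subsection{Method of proof and related work}
For smooth data, write
\[
 f-\mathbb{E}_{\varrho_\varphi}f=-\Delta u+\nabla\varphi\cdot\nabla u.
\]
The classical $L^2$ proof of the Brascamp--Lieb inequality shows that $\norm{D^2u}_{L^2}^2\le\dBL(f)$. Hence $\Delta u$ is small and $\nabla u$ is close to its mean $a$. It remains to bound $\nabla\varphi\cdot(\nabla u-a)$ in $L^1$, although $\nabla\varphi$ may be arbitrarily large. This is done in Lemma~\ref{lem.trace}. In isotropic position, $\nabla\varphi(x)$ can be recovered by averaging the numbers $\nabla\varphi(x)\cdot(x-y)$ against $y$. By convexity these numbers are almost non-negative, so absolute values can be removed from them. An integration by parts then eliminates $\nabla\varphi$.

The $L^2$ method goes back to H\"ormander~\cite{Hor65}, see also Helffer~\cite{Hel98}, and it is used in~\cite{MR25} to find the equality cases. We follow the version with boundary due to Kolesnikov and Milman~\cite{KM17}. The closest earlier work in method is that of Livshyts~\cite{Liv21}, who combined this version with trace inequalities to study equality and stability on convex sets. For the Gaussian measure restricted to a convex set she obtained an $L^1$ bound of order $\dBL^{1/2}+\dBL^{1/4}$, with weaker results for general potentials. The same Hessian remainder gives stability of the Poincar\'e inequality for Gaussian and uniformly log-concave measures in~\cite{HLRV23,Put26}, and a related remainder was obtained by transport in~\cite{CE17}. The overall plan, in which the deficit controls the derivative of a vector field and a trace inequality is applied after an affine normalization, is a linear analogue of that of Figalli, Maggi and Pratelli~\cite{FMP10}. What we add is the averaging argument of Lemma~\ref{lem.trace}, which makes the $L^2$ method uniform in $\varphi$.

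\subsection*{LLM usage}
This note was written by a language model. Its proofs have not been formalized.

\section{Some tools on log-concave measures}

\subsection{Notation and two classical facts}\label{sec.facts}
We call $(K,\varphi)$ a \emph{smooth pair} if $K\subset\R^d$ is a convex body with $C^\infty$ boundary and $\varphi\in C^\infty(K)$ is convex. Smoothness is meant up to the boundary, and we set $\varphi=+\infty$ outside $K$. We then write $\varrho$ both for $\varrho_\varphi$ and for its density, $\norm{\cdot}_p$ for the norm of $L^p(\varrho)$, $\nu$ for the outer unit normal of $K$, and $L:=\Delta-\nabla\varphi\cdot\nabla$. Matrices carry the Hilbert--Schmidt norm $|\cdot|$. We take the following for granted.
\begin{itemize}
\item[(A)] If $(K,\varphi)$ is a smooth pair and $g\in C^\infty(K)$ satisfies $\int g\dd\varrho=0$, there is $u\in C^\infty(K)$ with $-Lu=g$ in $K$ and $\nabla u\cdot\nu=0$ on $\partial K$. See~\cite[Chapter~7]{Fol95} and~\cite{KM17}.
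\item[(B)] The distributional Hessian of a finite convex function on an open convex set is a positive semi-definite matrix of Radon measures. The density of its absolutely continuous part is the Alexandrov Hessian. See~\cite[Chapter~6]{EG15}.
\end{itemize}
The measure $\varrho$ is \emph{isotropic} if it has mean zero and identity covariance. In that case
\[
 \int(y\cdot\xi)^2\dd\varrho(y)=|\xi|^2,\qquad
 \int|x|^2\dd\varrho(x)=d,\qquad
 \iint|x-y|^2\dd\varrho(x)\dd\varrho(y)=2d.
\]

\subsection{A crude Poincar\'e inequality}
Far stronger forms of the next lemma are known~\cite{KLS95,Bob99}. This one follows from the classical device of integrating along segments.

\begin{lemma}\label{lem.poincare}
Let $(K,\varphi)$ be a smooth pair with $\varrho$ isotropic. If $Y\in C^\infty(K;\R^d)$ and $\int Y\dd\varrho=0$, then
\[
 \norm{Y}_1\le\sqrt{2d}\;2^{d/2}\norm{DY}_2.
\]
\end{lemma}

\begin{proof}
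Let $X,X'$ be independent with law $\varrho$, and let $Z_t=(1-t)X+tX'$ for $0<t<1$. By log-concavity and then H\"older's inequality, the density of $Z_t$ at $z$ is
\begin{align*}
 \int\varrho(z-tv)\,\varrho(z+(1-t)v)\dd v
 &\le\varrho(z)\int\varrho(z-tv)^{t}\,\varrho(z+(1-t)v)^{1-t}\dd v\\
 &\le\varrho(z)\bigl(t^t(1-t)^{1-t}\bigr)^{-d}\le2^d\varrho(z).
\end{align*}
Since $Y$ has mean zero, Jensen's inequality and Cauchy--Schwarz give
\[
 \norm{Y}_1\le\mathbb{E}|Y(X)-Y(X')|
 \le\int_0^1\mathbb{E}\bigl[|X-X'|\,|DY(Z_t)|\bigr]\dd t
 \le\sqrt{2d}\;2^{d/2}\norm{DY}_2.\qedhere
\]
\end{proof}

\subsection{A trace-type inequality that is uniform in the potential}
When $\varphi$ approximates the convex indicator of a body, $\nabla\varphi\,\varrho$ concentrates on the boundary of that body. The following estimate is therefore a kind of trace inequality.

\begin{lemma}\label{lem.trace}
Let $(K,\varphi)$ be a smooth pair with $\varrho$ isotropic. If $Y\in C^\infty(K;\R^d)$ and $DY$ is symmetric, then
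\[
 \norm{\nabla\varphi\cdot Y}_1\le(3d+1)\norm{Y}_1+2\sqrt d\,\norm{DY}_2.
\]
\end{lemma}

\begin{proof}
Let $y\in K$ and let $F\ge0$ be Lipschitz on $K$. Since $(x-y)\cdot\nu(x)\ge0$ on $\partial K$, the divergence theorem gives $\int_K\divv\bigl(F(x)\varrho(x)(x-y)\bigr)\dd x\ge0$, that is,
\begin{equation}\label{eq.dilation}
 \int F(x)\,\nabla\varphi(x)\cdot(x-y)\dd\varrho(x)
 \le d\int F\dd\varrho+\int\nabla F(x)\cdot(x-y)\dd\varrho(x).
\end{equation}
Let $x_0$ minimize $\varphi$ on $K$, and put $V=\varphi-\varphi(x_0)$ and $W(x)=\nabla\varphi(x)\cdot(x-x_0)$. By convexity, $0\le V\le W$. Using~\eqref{eq.dilation} at $y=x_0$, first with $F=1$ and then with $F=V$, we get
\[
 \int W\dd\varrho\le d,\qquad
 \int V^2\dd\varrho\le\int VW\dd\varrho\le(d+1)\int W\dd\varrho\le d(d+1).
\]
In particular, $\norm{d+2V}_2\le3d+1$.

For $x,y\in K$, convexity also gives $\nabla\varphi(x)\cdot(x-y)\ge\varphi(x)-\varphi(y)\ge-V(y)$, and so
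\[
 |\nabla\varphi(x)\cdot(x-y)|\le\nabla\varphi(x)\cdot(x-y)+2V(y).
\]
On the other hand, by isotropy,
\[
 \nabla\varphi(x)\cdot Y(x)=\int\bigl(y\cdot Y(x)\bigr)\,\nabla\varphi(x)\cdot(y-x)\dd\varrho(y).
\]
Together these yield
\[
 |\nabla\varphi(x)\cdot Y(x)|\le\int|y\cdot Y(x)|\,\bigl[\nabla\varphi(x)\cdot(x-y)+2V(y)\bigr]\dd\varrho(y).
\]
We integrate in $x$ and apply~\eqref{eq.dilation}, for each fixed $y$, to $F(x)=|y\cdot Y(x)|$:
\begin{align*}
 \norm{\nabla\varphi\cdot Y}_1
 \le{}&\iint|y\cdot Y(x)|\,\bigl(d+2V(y)\bigr)\dd\varrho(y)\dd\varrho(x)\\
 &+\iint|\inner{DY(x)(x-y),y}|\dd\varrho(y)\dd\varrho(x).
\end{align*}
By Cauchy--Schwarz in $y$, the first term is at most $(3d+1)\norm{Y}_1$. For the second, let $A=DY(x)$ have eigenvalues $\lambda_i$ and orthonormal eigenvectors $e_i$. Then
\[
 \int|\inner{A(x-y),y}|\dd\varrho(y)
 \le|Ax|+\sum_i|\lambda_i|\int(y\cdot e_i)^2\dd\varrho(y)
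 \le\bigl(|x|+\sqrt d\bigr)|A|.
\]
By Cauchy--Schwarz in $x$, the second term is thus at most $2\sqrt d\,\norm{DY}_2$.
\end{proof}

\begin{remark}
Integration against the field $x-y$, as in~\eqref{eq.dilation}, is a standard source of trace inequalities on convex sets; see~\cite{KM22} and~\cite[Section~2.4]{Liv21}. The bounds on the first two moments of $V$ are also known; see~\cite{FMW16}.
\end{remark}

\section{Sharp stability for the Brascamp--Lieb inequality}

We begin with the usual $L^2$ proof of the inequality, keeping the term that is normally discarded.

\begin{lemma}[cf.~\cite{Hel98,KM17}]\label{lem.bochner}
Let $(K,\varphi)$ be a smooth pair, and let $u\in C^\infty(K)$ satisfy $\nabla u\cdot\nu=0$ on $\partial K$. Then $f=-Lu$ satisfies $\norm{D^2u}_2^2\le\dBL(f)$.
\end{lemma}

\begin{proof}
Integration by parts gives $\int f\dd\varrho=0$ and $\Var_\varrho(f)=\int\nabla f\cdot\nabla u\dd\varrho$. Differentiating the equation gives $\nabla f=D^2\varphi\,\nabla u-L\nabla u$. A second integration by parts therefore shows that
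\[
 \int\nabla f\cdot\nabla u\dd\varrho
 =\int\inner{D^2\varphi\,\nabla u,\nabla u}\dd\varrho+\norm{D^2u}_2^2
 -\int_{\partial K}\inner{D^2u\,\nabla u,\nu}\,\varrho\dd\mathcal{H}^{d-1}.
\]
The field $\nabla u$ is tangent to $\partial K$. Differentiating $\nabla u\cdot\nu=0$ along it, we find
$\inner{D^2u\,\nabla u,\nu}=-\inner{D_{\nabla u}\nu,\nabla u}\le0$, because $K$ is convex. Choosing $\xi=\nabla u$ in~\eqref{eq.dual}, we conclude that
\begin{align*}
 \dBL(f)&\ge2\int\nabla f\cdot\nabla u\dd\varrho-\int\inner{D^2\varphi\,\nabla u,\nabla u}\dd\varrho-\Var_\varrho(f)\\
 &=\int\nabla f\cdot\nabla u\dd\varrho-\int\inner{D^2\varphi\,\nabla u,\nabla u}\dd\varrho
 \ge\norm{D^2u}_2^2.\qedhere
\end{align*}
\end{proof}

\subsection{The stability estimate in \texorpdfstring{$L^1$}{L1}}
We now prove~\eqref{eq.main}, first for smooth data and then in general.

\begin{proof}[Proof for a smooth pair and $f\in C^\infty(K)$]
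The statement is invariant under invertible affine changes of variables $x=Tx'+c$. Indeed, gradients are multiplied by $T^\top$ and the Hessian becomes $T^\top D^2\varphi\,T$, so both~\eqref{eq.dual} and the family of functions $a\cdot\nabla\varphi$ are preserved. We may therefore assume that $\varrho$ is isotropic, and also that $\int f\dd\varrho=0$.

Let $u$ be given by (A) with $g=f$, and set $a=\int\nabla u\dd\varrho$ and $Y=\nabla u-a$. Then
\[
 f-a\cdot\nabla\varphi=-\Delta u+\nabla\varphi\cdot Y,\qquad DY=D^2u,\qquad|\Delta u|\le\sqrt d\,|D^2u|.
\]
Lemma~\ref{lem.trace} gives
\begin{equation}\label{eq.almost}
 \norm{f-a\cdot\nabla\varphi}_1\le(3d+1)\norm{Y}_1+3\sqrt d\,\norm{D^2u}_2.
\end{equation}
By Lemmas~\ref{lem.poincare} and~\ref{lem.bochner}, the right-hand side is at most
\[
 \bigl((3d+1)\sqrt{2d}\;2^{d/2}+3\sqrt d\bigr)\,\dBL(f)^{1/2}\le C_d\,\dBL(f)^{1/2}.\qedhere
\]
\end{proof}

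\begin{proof}[Proof in the general case]
Put $Q=\inner{(D^2\varphi)^{-1}\nabla f,\nabla f}$. We may assume that $Q\in L^1(\varrho_\varphi)$, since otherwise the deficit is infinite. As $\varphi$ is locally Lipschitz in $\Omega$, it follows that $Q\in L^1_{\rm loc}(\Omega)$.

Let $\eta_\varepsilon\ge0$ be a standard mollifier supported in the ball of radius $\varepsilon$. Choose convex bodies $K_n\subset\Omega$ with smooth boundary such that each compact subset of $\Omega$ lies in $K_n$ for all large $n$. (For a non-empty compact convex $S\subset\Omega$ and small $r>0$, the set $\{\dist(\cdot,S)*\eta_r\le2r\}$ is a smooth convex body between $S$ and $\Omega$.) For $0<\varepsilon_n<\dist(K_n,\R^d\setminus\Omega)$, let $\varphi_n,f_n,Q_n$ be the convolutions of $\varphi,f,Q$ with $\eta_{\varepsilon_n}$, restricted to $K_n$. Then $(K_n,\varphi_n)$ is a smooth pair. We denote its measure by $\varrho_n$ and the corresponding deficit of $f_n$ by $\delta_n$.

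On each $K_n$, the mollifications of $\varphi$ and $f$ converge uniformly and those of $Q$ converge in $L^1$. We may thus choose $\varepsilon_n\to0$ so fast that
\begin{equation}\label{eq.conv}
 (1,f_n,f_n^2,Q_n)\,\varrho_n\longrightarrow(1,f,f^2,Q)\,\varrho_\varphi\quad\text{in }L^1(\R^d).
\end{equation}
Moreover, $(\varrho_n,f_n,\nabla\varphi_n)\to(\varrho_\varphi,f,\nabla\varphi)$ a.e.\ in $\Omega$. By (B) we have $D^2\varphi_n\ge(D^2\varphi)*\eta_{\varepsilon_n}$. Hence, on $K_n$ and for every $\xi\in\R^d$,
\[
 2\nabla f_n\cdot\xi-\inner{D^2\varphi_n\,\xi,\xi}
 \le\bigl(2\nabla f\cdot\xi-\inner{D^2\varphi\,\xi,\xi}\bigr)*\eta_{\varepsilon_n}\le Q_n.
\]
Taking the supremum in $\xi$ and using~\eqref{eq.conv}, we obtain $\limsup_n\delta_n\le\dBL(f)$. The smooth case provides $a_n\in\R^d$ with
\begin{equation}\label{eq.n}
 \int|f_n-\mathbb{E}_{\varrho_n}f_n-a_n\cdot\nabla\varphi_n|\dd\varrho_n\le C_d\,\delta_n^{1/2}.
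\end{equation}

Let $N$ be the subspace of those $\theta\in\R^d$ for which $\theta\cdot\nabla\varphi=0$ a.e.\ in $\Omega$. For $\theta\in N$ we also have $\theta\cdot\nabla\varphi_n=0$ on $K_n$, so we may take $a_n\in N^\perp$. We claim that $(a_n)$ is then bounded. If not, along a subsequence $|a_n|\to\infty$ and $a_n/|a_n|$ tends to a unit vector $\theta\in N^\perp$. Dividing~\eqref{eq.n} by $|a_n|$ and applying Fatou's lemma gives $\int|\theta\cdot\nabla\varphi|\dd\varrho_\varphi=0$. This means that $\theta\in N$, a contradiction. Hence a subsequence of $(a_n)$ converges to some $a$, and Fatou's lemma turns~\eqref{eq.n} into~\eqref{eq.main}.
\end{proof}

\subsection{On the exponent and the stability constant}
The following example completes the proof of Theorem~\ref{thm.main}.

\begin{example}\label{ex.sharp}
Take $\varphi(x)=f(x)=|x|^{2d}$. By homogeneity, $D^2\varphi(x)\,x=(2d-1)\nabla\varphi(x)$, so
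\[
 \inner{(D^2\varphi)^{-1}\nabla f,\nabla f}=\frac{x\cdot\nabla\varphi}{2d-1}=\frac{2d}{2d-1}\,f.
\]
In polar coordinates one sees that the law of $f$ under $\varrho_\varphi$ has density proportional to $s^{-1/2}e^{-s}$ on $(0,\infty)$. Its mean and variance both equal $1/2$, and hence $\dBL(f)=1/(4d-2)$. Since $f$ and $\varrho_\varphi$ are even and $\nabla\varphi$ is odd, the functions $f-b\pm a\cdot\nabla\varphi$ have the same $L^1$ norm. By the triangle inequality,
\[
 \dist_{L^1(\varrho_\varphi)}(f,\OBL)=\min_{b\in\R}\norm{f-b}_{L^1(\varrho_\varphi)}=:c>0,
\]
and $c$ does not depend on $d$. The function $\varepsilon f$ thus has distance $c\varepsilon$ and deficit $\varepsilon^2/(4d-2)$. Letting $\varepsilon\downarrow0$ rules out every exponent larger than $1/2$. The moment measure of $\varphi$ has full support, so the example lies in the class considered in~\cite{MR25}. The scaling argument is the one used there, and it applies to any potential that admits a function $f\notin\OBL$ of finite deficit.
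\end{example}

\begin{remark}
The factor $2^{d/2}$ comes only from Lemma~\ref{lem.poincare}. Let $P_d$ be the least constant such that $\Var_\varrho(h)\le P_d\int|\nabla h|^2\dd\varrho$ for all isotropic log-concave $\varrho$ on $\R^d$ and all smooth $h$. Inserting $\norm{Y}_1\le\sqrt{P_d}\,\norm{DY}_2$ into~\eqref{eq.almost} proves~\eqref{eq.main} with the constant $(3d+1)\sqrt{P_d}+3\sqrt d$. Klartag's bound $P_d\le C\log(d+1)$~\cite{Kla23} makes this $O(d\sqrt{\log(d+1)})$, and the bound $P_d\le C$ in the recent preprint~\cite{BKL26} makes it $O(d)$. In the other direction, Example~\ref{ex.sharp} shows that the constant must be at least $c\sqrt{4d-2}$. We do not know its true order.
\end{remark}

\end{document}
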